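\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\embed}{\hookrightarrow}
\newcommand{\xdag}{x^\dagger}
\newcommand{\xd}{x^\delta_\kappa}
\newcommand{\yd}{y^\delta}
\newcommand{\E}{\mathcal E}

\title{\bf A telescoping proof of the convergence rate for oversmoothing Tikhonov regularization in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence rate theorem of Chen, Hofmann and Yousept for nonlinear Tikhonov regularization with an oversmoothing penalty in Banach spaces. The regularized solution is taken as the first term of a sequence of smooth approximations to the true solution. One interpolation inequality, applied to consecutive terms, then bounds the error by a geometric series. The proof needs no intermediate space, no reiteration theorem and no separate error analysis of auxiliary elements. Penalties defined by sectorial operators and the sequential discrepancy principle are also covered.
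\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be Banach spaces, let $F:D(F)\subseteq X\to Y$ be a possibly nonlinear operator, and let $\xdag\in D(F)$ solve the ill-posed equation $F(x)=y$. Given data $\yd\in Y$ with
\begin{equation}\label{noise}
\|\yd-y\|_Y\le\delta,
\end{equation}
Tikhonov regularization approximates $\xdag$ by a solution $\xd$ of
\begin{equation}\label{tik}
\left\{
\begin{aligned}
&\text{Minimize}\quad T^\delta_\kappa(x):=\|F(x)-\yd\|_Y^\nu+\kappa\|x\|_V^m,\\
&\text{subject to}\quad x\in\mathcal D:=D(F)\cap V.
\end{aligned}
\right.
\end{equation}
Here $V$ is a Banach space continuously embedded in $X$, and $\nu,m>0$ are fixed. The parameter $\kappa>0$ is selected by the discrepancy principle
\begin{equation}\label{dp}
\|F(\xd)-\yd\|_Y=C_{DP}\delta
\end{equation}
with a fixed $C_{DP}>1$. Our estimates hold for every minimizer that satisfies \eqref{dp}. We can therefore leave out the usual hypotheses whose purpose is to make such minimizers exist.

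The penalty is called \emph{oversmoothing} if $\xdag\notin V$. In this case $\xdag$ is not admissible in \eqref{tik}, and $\xd$ has to be compared with smooth approximations $x_t\in V$ of $\xdag$, the \emph{auxiliary elements}. In Hilbert scales, rates were obtained by Natterer \cite{Nat} for linear problems and by Hofmann and Math\'e \cite{HM} for nonlinear ones; see also \cite{HP}. Chen, Hofmann and Yousept \cite{CHY} proved the rate $\delta^{\theta/(a+\theta)}$ in Banach spaces, where $\theta$ measures the smoothness of $\xdag$ and $a$ the ill-posedness. They assume that $\|F(x)-y\|_Y$ is equivalent to a weaker norm $\|x-\xdag\|_U$. Their proof selects an auxiliary element by the intermediate value theorem, bounds the error in a space $X_\theta$ between $V$ and $X$, and interpolates three times.

The simplest earlier proof known to us is that of Miller and Hohage \cite[Lemma~2.2 and Theorem~2.4]{MH}, written for $\nu=2$ and a two-sided Lipschitz condition on $F$. They choose $t$ explicitly, split the error as
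\begin{equation}\label{split}
\|\xd-\xdag\|_X\le\|\xd-x_t\|_X+\|x_t-\xdag\|_X,
\end{equation}
and use a different argument for each term. The first is estimated by interpolation between $U$ and $V$. For the second, they bound $x_t-\xdag$ in an intermediate space by estimating its $K$-functional, invoke the reiteration theorem, and apply a second interpolation inequality. The later papers \cite{PH,HKP} treat scales defined by fractional powers of an operator.

The point of the present paper is that the second argument can be omitted. The minimizer $\xd$ obeys the same two bounds, in $U$ and in $V$, as $x_t$. Hence a single estimate controls all consecutive differences of the sequence
\[
\xd,\quad x_{t/2},\quad x_{t/4},\quad x_{t/8},\quad\dots,
\]
and these differences add up to the error. Only the norms of $U$, $X$, $V$ and $Y$ occur, and the proof quotes no other result.

The rate is that of \cite{CHY}, and the ingredients are also known. The bound on the penalty of $\xd$ is the comparison argument of \cite{HM,CHY}, with $t$ chosen explicitly as in \cite{MH}. Dyadic telescoping is Bernstein's device for inverse theorems of approximation theory (see \cite[Chapter~7]{DL}). It also underlies the equivalence theorem of real interpolation, on which the reiteration theorem rests \cite[Sections~3.3 and~3.5]{BL}. Our contribution is to start the series at the regularized solution, which removes the splitting \eqref{split} and all intermediate spaces.

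Section~\ref{sec:main} states the general result (Theorem~\ref{thm:main}) and its version for sectorial operators (Theorem~\ref{thm:sect}). They contain Theorems~2 and~1 of \cite{CHY}, respectively, and are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:app} applies the argument to less rigid forms of \eqref{dp}.

\subsection{Preliminaries}

The following basic material on the functional calculus \cite[Chapters~1--3]{Haase} is used only for Theorem~\ref{thm:sect}. Put $S_\varphi:=\{z\in\mathbb C\setminus\{0\}\mid|\arg z|<\varphi\}$ and let $0\le\omega<\pi$. A closed operator $A$ in $X$ with dense range is \emph{$\omega$-sectorial} if, for each $\omega'\in(\omega,\pi)$, the operators $z(z-A)^{-1}$ exist and are uniformly bounded for $z\notin\overline{S_{\omega'}}$.

Fix $\varphi\in(\omega,\pi)$. The algebra $\E(S_\varphi)$ consists of the functions
\[
h(z)=h_0(z)+c_1+c_2(1+z)^{-1},\qquad c_1,c_2\in\mathbb C,
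\]
where $h_0$ is holomorphic on $S_\varphi$ and $|h_0(z)|\le C\min\{|z|^\beta,|z|^{-\beta}\}$ for some $C,\beta>0$. For $t>0$ and any $\omega'\in(\omega,\varphi)$ one has
\[
h(tA)=\frac1{2\pi i}\int_{\partial S_{\omega'}}h_0(tz)(z-A)^{-1}\,dz+c_1+c_2(1+tA)^{-1}.
\]
The resolvent bound and the dilation invariance of $|dz|/|z|$ give
\begin{equation}\label{unif}
\sup_{t>0}\|h(tA)\|_{X\to X}<\infty\qquad\forall\,h\in\E(S_\varphi).
\end{equation}
Now let $A$ be invertible. The calculus extends, with closed operators as values, to holomorphic functions on $S_\varphi$ of at most power growth at $0$ and $\infty$. It obeys the product rule \cite[Theorem~1.3.2]{Haase}
\begin{equation}\label{prod}
g(A)h(A)\subset(gh)(A),\qquad D(g(A)h(A))=D((gh)(A))\cap D(h(A)).
\end{equation}
The function $z^s$, $s\in\mathbb R$, yields the injective operator $A^s$, which is bounded for $s\le0$. For $a\ge0$ we write $X_A^{-a}$ for the completion of $X$ in the norm $\|A^{-a}\cdot\|_X$.

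\section{Main results}\label{sec:main}

We keep only those hypotheses of \cite{CHY} that the proof uses.

\begin{Assumption}[Forward operator]\label{ass:F}
There are a Banach space $U$ with a continuous embedding $X\embed U$ and constants $0<c_U\le C_U$ such that
\begin{equation}\label{F}
c_U\|x-\xdag\|_U\le\|F(x)-F(\xdag)\|_Y\le C_U\|x-\xdag\|_U\qquad\forall\,x\in\mathcal D.
\end{equation}
\end{Assumption}

\begin{Assumption}[Interpolation inequality]\label{ass:I}
For some $a\ge0$ and $L>0$,
\begin{equation}\label{I}
\|v\|_X\le L\,\|v\|_V^{\frac a{a+1}}\|v\|_U^{\frac1{a+1}}\qquad\forall\,v\in V.
\end{equation}
\end{Assumption}

\begin{Assumption}[Approximation of the solution]\label{ass:S}
There are $\theta\in(0,1)$, $M>0$, $t_0>0$ and elements $x_t\in V$ such that
\begin{equation}\label{S}
\|x_t-\xdag\|_U\le Mt^{a+\theta},\qquad\|x_t\|_V\le Mt^{\theta-1}\qquad\forall\,t\in(0,t_0].
\end{equation}
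Moreover, $\xdag$ is an interior point of $D(F)$ in $X$, or all $x_t$ belong to $D(F)$.
\end{Assumption}

\begin{Theorem}\label{thm:main}
Under Assumptions~\ref{ass:F}--\ref{ass:S} there are $c,\delta_0>0$ with the following property. If $0<\delta\le\delta_0$, the data satisfy \eqref{noise}, and $\xd$ is a solution of \eqref{tik} that satisfies \eqref{dp}, then
\begin{equation}\label{rate}
\|\xd-\xdag\|_X\le c\,\delta^{\frac\theta{a+\theta}}.
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:main} contains the main theorem \cite[Theorem~2]{CHY} in full. That theorem assumes \eqref{F} on all of $D(F)$ and continuity of $F$ near $\xdag$. It further requires a nested scale $V=X_1\embed X_s\embed X_0=X\embed U$ with
\[
\|v\|_{X_r}\le L\|v\|_{X_s}^{\frac{a+r}{a+s}}\|v\|_U^{\frac{s-r}{a+s}}\qquad(v\in X_s,\ 0\le r<s\le1),
\]
and bounded linear operators $P_t$ on $U$, $0<t\le t_0$, which are uniformly bounded on each $X_s$, are strongly continuous in $t$ on $X$, and satisfy
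\[
\|P_t-\mathrm{id}\|_{X_s\to U}\le C_{Proj}t^{a+s},\qquad\|P_t\|_{X_s\to V}\le C_{Proj}t^{s-1}\qquad(0<s<1).
\]
Finally, $\|\xdag\|_{X_\theta}\le E$ for some $\theta\in(0,1)$, and either $\xdag\in\operatorname{int}D(F)$ or $P_t\xdag\in D(F)$ for all $t\le t_0$. The first display with $(r,s)=(0,1)$ is \eqref{I}. The second with $s=\theta$ gives \eqref{S} for $x_t=P_t\xdag$ and $M=C_{Proj}E$.

That linear operators $P_t$ are not needed was already observed in \cite[Lemma~2.2 and Remark~2.3]{MH}, where bounds of the form \eqref{S} are identified with the condition $\xdag\in(U,V)_{\frac{a+\theta}{a+1},\infty}$.
\end{Remark}

The second result is \cite[Theorem~1]{CHY}.

\begin{Theorem}\label{thm:sect}
Let $A$ be an invertible $\omega$-sectorial operator with $D(A)=V$ such that $\|A\cdot\|_X$ is equivalent to $\|\cdot\|_V$, and let Assumption~\ref{ass:F} hold with $U=X_A^{-a}$ for some $a\ge0$. Let $\varphi\in(\omega,\pi)$ and $f\in\E(S_\varphi)$ be such that
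\begin{equation}\label{f}
z^{-(a+s)}(f(z)-1)\in\E(S_\varphi),\qquad z^sf(z)\in\E(S_\varphi)\qquad\forall\,s\in(0,1).
\end{equation}
Suppose that $\xdag\in D(A^\theta)$ and $\|A^\theta\xdag\|_X\le E$ for some $\theta\in(0,1)$ and $E>0$. If $\xdag\in\operatorname{int}D(F)$, or if $f(tA)\xdag\in D(F)$ for all small $t>0$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{Theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

For a constant $K\ge M$ and $0<t\le t_0$, let
\[
N_t:=\{v\in V\mid\|v-\xdag\|_U\le Kt^{a+\theta},\ \|v\|_V\le Kt^{\theta-1}\}.
\]
By \eqref{S}, this set contains $x_t$.

\medskip\noindent
{\bf Step 1.} We show that
\begin{equation}\label{key}
\|v-\xdag\|_X\le\frac{3LK}{1-2^{-\theta}}\,t^\theta\qquad\forall\,v\in N_t.
\end{equation}
If $v\in N_t$ and $w\in N_{t/2}$, then $\|v-w\|_U\le2Kt^{a+\theta}$ and $\|v-w\|_V\le3Kt^{\theta-1}$. Since $a(\theta-1)+(a+\theta)=(a+1)\theta$, inequality \eqref{I} gives $\|v-w\|_X\le3LKt^\theta$. The sequence $v_0:=v$, $v_k:=x_{2^{-k}t}$ $(k\ge1)$ therefore satisfies
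\[
\|v_k-v_{k+1}\|_X\le3LK\,2^{-k\theta}t^\theta\qquad\forall\,k\ge0.
\]
Thus it converges in $X$. Its limit is $\xdag$, because $v_k\to\xdag$ in $U$ and $X\embed U$. Summation over $k$ proves \eqref{key}.

In particular, $x_t\to\xdag$ in $X$ as $t\to0$. So $x_t\in\mathcal D$ for all small $t$, under either alternative of Assumption~\ref{ass:S}.

\medskip\noindent
{\bf Step 2.} We show that $\xd\in N_t$ for
\[
t:=\left(\frac{(C_{DP}-1)\delta}{C_UM}\right)^{\frac1{a+\theta}},\qquad K:=\frac{C_U(C_{DP}+1)}{c_U(C_{DP}-1)}\,M.
\]
Choose $\delta_0$ so that $\delta\le\delta_0$ implies $t\le t_0$ and $x_t\in\mathcal D$. By \eqref{noise}, \eqref{F}, \eqref{S} and \eqref{dp},
\[
\|F(x_t)-\yd\|_Y\le C_UMt^{a+\theta}+\delta=C_{DP}\delta=\|F(\xd)-\yd\|_Y.
\]
Hence $T^\delta_\kappa(\xd)\le T^\delta_\kappa(x_t)$ forces $\|\xd\|_V\le\|x_t\|_V\le Kt^{\theta-1}$. Also, by \eqref{F}, \eqref{noise} and \eqref{dp},
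\[
\|\xd-\xdag\|_U\le\frac{(C_{DP}+1)\delta}{c_U}=Kt^{a+\theta}.
\]
So $\xd\in N_t$, and \eqref{key} with $v=\xd$ is the estimate \eqref{rate}. \qed

\section{Proof of Theorem \ref{thm:sect}}\label{sec:proof2}

It suffices to verify Assumptions~\ref{ass:I} and~\ref{ass:S}. Both follow from one scaling estimate. Below, $C$ denotes constants independent of $t$ and $v$.

Let $r,s\in\mathbb R$, and suppose that $h$ and $\psi(z):=z^{r-s}h(z)$ belong to $\E(S_\varphi)$. Apply \eqref{prod} to both sides of the identity $z^rh(tz)=t^{s-r}\psi(tz)z^s$. This shows that $h(tA)$ maps $D(A^s)$ into $D(A^r)$ and that $A^rh(tA)=t^{s-r}\psi(tA)A^s$ on $D(A^s)$. By \eqref{unif},
\begin{equation}\label{scal}
\|A^rh(tA)v\|_X\le Ct^{s-r}\|A^sv\|_X\qquad\forall\,v\in D(A^s),\ t>0.
\end{equation}

By \eqref{f}, we may take $(h,r,s)=(f-1,-a,\theta)$ and $(h,r,s)=(f,1,\theta)$. With $v=\xdag$ we obtain \eqref{S} for $x_t:=f(tA)\xdag$ and $M=CE$. The last condition of Assumption~\ref{ass:S} holds by hypothesis if $t_0$ is small.

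Next, let $g(z):=(1+z)^{-n}$ with an integer $n>a$. The functions $g$, $z^ag(z)$ and $z^{-1}(1-g(z))=\sum_{j=1}^n(1+z)^{-j}$ lie in $\E(S_\varphi)$. Taking $(h,r,s)=(g,0,-a)$ and $(h,r,s)=(1-g,0,1)$ in \eqref{scal}, we find for $v\in V$ and $t>0$ that
\[
\|v\|_X\le\|g(tA)v\|_X+\|v-g(tA)v\|_X\le C\bigl(t^{-a}\|v\|_U+t\|v\|_V\bigr).
\]
For $v\ne0$, the choice $t^{a+1}=\|v\|_U/\|v\|_V$ gives \eqref{I}, which is here the classical moment inequality. Theorem~\ref{thm:main} now applies. \qed

\section{Application to other discrepancy principles}\label{sec:app}

Step~1 of Section~\ref{sec:proof1} holds for every $K\ge M$ and does not involve the choice of $\kappa$. To treat another rule, one only has to place its minimizer in $N_t$. The next statement covers the discrepancy principle with two inequalities (the case $\kappa'=\kappa$) and the sequential discrepancy principle. Both were left open in \cite{CHY}. The former was treated in \cite{MH}, and the latter in \cite{HKP} for scales generated by an operator.

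\begin{Corollary}
Let Assumptions~\ref{ass:F}--\ref{ass:S} and \eqref{noise} hold, and fix $1<\tau_1\le\tau_2$ and $q\ge1$. Let $\xd$ and $x^\delta_{\kappa'}$ solve \eqref{tik} for parameters with $0<\kappa'\le q\kappa$, and suppose that
\[
\|F(\xd)-\yd\|_Y\le\tau_2\delta,\qquad\|F(x^\delta_{\kappa'})-\yd\|_Y\ge\tau_1\delta.
\]
Then \eqref{rate} holds for all small $\delta$, with $c$ independent of $\delta$, $\yd$, $\kappa$ and $\kappa'$.
\end{Corollary}

\begin{proof}
Fix $\sigma\in(1,\tau_1)$ and define $t$ by $C_UMt^{a+\theta}=(\sigma-1)\delta$. As in Step~2, for small $\delta$ we have $x_t\in\mathcal D$ and $\|F(x_t)-\yd\|_Y\le\sigma\delta$. Comparing each of the two minimizers with $x_t$ gives
\[
(\tau_1\delta)^\nu\le(\sigma\delta)^\nu+q\kappa\|x_t\|_V^m,\qquad
\kappa\|\xd\|_V^m\le(\sigma\delta)^\nu+\kappa\|x_t\|_V^m.
\]
The first inequality bounds $\delta^\nu/\kappa$. Inserting this bound into the second yields
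\[
\|\xd\|_V\le\Bigl(1+\frac{q\sigma^\nu}{\tau_1^\nu-\sigma^\nu}\Bigr)^{1/m}Mt^{\theta-1}.
\]
Moreover, \eqref{F} gives
\[
\|\xd-\xdag\|_U\le\frac{(\tau_2+1)\delta}{c_U}=\frac{C_U(\tau_2+1)}{c_U(\sigma-1)}\,Mt^{a+\theta}.
\]
Thus $\xd\in N_t$ for a fixed $K\ge M$, and \eqref{key} gives the claim.
\end{proof}

\end{document}
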